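\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{corostar}{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\baselineskip=16pt

\title{Even unimodular lattices with prescribed isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the inverse problem for isometry groups of positive definite even unimodular lattices: a finite group $G$ is the full isometry group of such a lattice, of positive rank, if and only if it has a central element $z$ of order two.
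Any such $z$ can be made to act as $-1$, and up to finitely many exceptions $G$ is a full isometry group in every rank in which it can act in this way.

We also count these lattices.
In rank $n$ the logarithm of their number is $n^2 \log n / (4\delta) + O(n^2)$, where $\delta$ is the least dimension of a simple factor of $\Q[G]/(1+z)$, and there is a similar formula when the rational representation of $G$ is prescribed.
As an application we determine the finite groups which are mapping class groups of closed simply connected topological $4$-manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_n$ be the set of isometry classes of positive definite even unimodular lattices of rank $n$, where $n$ is a positive multiple of $8$.
The isometry group $\OO(L)$ of such a lattice $L$ is finite, and $-1$ is a central element of order two in it.
We prove that nothing more can be said in general about the abstract group $\OO(L)$, and we estimate how often each group occurs.

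Fix a finite group $G$ and a central element $z \in G$ of order two.
Let $X_n(G,z) \subset X_n$ be the set of classes $L$ for which there is an isomorphism $G \simeq \OO(L)$ mapping $z$ to $-1$.
Two integers govern these sets.
The first one is the greatest common divisor $d$ of the ranks of the even unimodular lattices on which $G$ acts, faithfully or not, with $z$ acting as $-1$.
It is a power of two, and $X_n(G,z)$ is obviously empty unless $d$ divides $n$.
The second one is the least dimension $\delta$ over $\Q$ of a simple factor of the algebra $\Q[G]/(1+z)$.
Our main result (Theorem \ref{theoGroups}) is that \emph{$X_n(G,z)$ is non-empty for every sufficiently large multiple $n$ of $d$, and for these $n$}
$$ \log |X_n(G,z)| = \frac{n^2 \log n}{4 \delta} + O(n^2). $$
We can also prescribe the representation $V$ of $G$ on $L \otimes \Q$ (Theorem \ref{theoReps}).
Assume that $V$ has dimension $n$ and carries an invariant even unimodular lattice, and that every irreducible representation in which $z$ acts as $-1$ occurs in $V$ at least $C \sqrt{n} \log n$ times, for a suitable constant $C$.
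Then $V$ carries even unimodular lattices whose isometry group is exactly $G$, and the logarithm of their number is
$$ \tfrac{1}{4} \dim_{\Q} \End_G(V) \cdot \log n + O(n^2). $$
All constants depend on $G$ only.

The proof has three parts.
\begin{enumerate}
\item We count the lattices on which $G$ acts through a given representation, disregarding their other isometries (section \ref{sectionCount}).
The upper bound comes from an equivariant form of Korkine-Zolotarev reduction, and the lower bound from random Gram matrices.
\item We write down a lattice $K$, far from unimodular, which has isometry group $G$ and is generated by vectors whose norm is bounded independently of the rank (section \ref{sectionK}).
\item Given \emph{any} even unimodular lattice $M$ of rank $n$ with an action of $G$, we add $O(\sqrt{n} \log n)$ dimensions and pass to a neighbour $L$ at a fixed prime $p$ (section \ref{sectionNeighbour}).
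The short vectors of $L$ determine a copy of $K$.
An isometry of $L$ which is trivial on $K$ has to preserve $M$ and to fix a few vectors of $M/pM$, and these vectors are chosen so that only the identity does so.
\end{enumerate}
The map $M \mapsto L$ is injective on isometry classes (Theorem \ref{theoRigid}).
This is why the count of the first part survives the removal of the unwanted isometries.
For $G = \{\pm 1\} \times H$, where $H$ is any finite group, it also gives the second term of the expansion, which is the same as for the whole set $X_n$ (Corollary \ref{coroSplit}).

By the work of Freedman and Quinn the existence statement has a topological translation.
A non-trivial finite group is the group of isotopy classes of orientation-preserving homeomorphisms of a closed simply connected $4$-manifold if and only if its centre has even order (section \ref{sectionFour}).

The closest earlier work concerns the smallest possible group $G = \{\pm 1\}$.
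Bannai \cite{Bannai} used the mass formula to prove that it occurs in all large ranks, and in fact accounts for almost all of the mass of $X_n$.
Bacher \cite{Bacher} found an even unimodular lattice of rank $32$ with this group.
For other groups, the general results known to us decide whether a group or an element is \emph{contained} in an isometry group.
We mention the work of Bayer-Fluckiger \cite{Bayer} on characteristic polynomials of isometries, and that of G\"unther and Nebe \cite{GN} on the analogous question for doubly-even self-dual codes.
We know of no earlier result realising an arbitrary pair $(G,z)$ as a full isometry group.
Several of our tools are classical.
Neighbours are due to Kneser \cite{Kneser57}, and the lattice $K$ imitates the coloured graphs in Frucht's theorem \cite{Frucht}.
It is standard to cut a lattice into saturated isotypic sublattices and then count the possible gluings; for cyclic groups this is carried out exactly, over $\Zp$, by Ta\"ibi \cite[\S 3.2]{Taibi}, whereas we only need a crude bound.
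Other borrowed arguments are credited where they occur.

We do not determine the least rank in which a given group occurs, and we do not claim that the threshold $\sqrt{n} \log n$ is optimal.

\section{Notations and definitions}

The pair $(G,z)$ is fixed throughout, and implied constants depend only on it unless otherwise stated.
Let $\sigma = |G|/2$ and let $g_1 = 1, g_2, \dots, g_{\sigma}$ be representatives for $G/\langle z \rangle$.
The ring
$$ \Lambda = \Z[G]/(1+z) $$
has the $\Z$-basis $(g_j)_j$ and the involution $\lambda \mapsto \bar{\lambda}$ induced by $g \mapsto g^{-1}$.
For a $\Z$-module $Y$ we write $Y_{\Q} = Y \otimes \Q$ and $Y_p = Y \otimes \Zp$.

A \emph{representation} is a finitely generated $\Lambda_{\Q}$-module.
Let $S_1, \dots, S_u$ be the irreducible ones and let $A_i \simeq M_{t_i}(D_i)$ be the corresponding simple factors of $\Lambda_{\Q}$, where $D_i$ is a division algebra.
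Put $s_i = \dim_{\Q} S_i$, so that $A_i \simeq S_i^{t_i}$ as a module and $\dim_{\Q} D_i = s_i/t_i$.
For $V = \bigoplus_i S_i^{m_i}$ we put
$$ e(V) = \dim_{\Q} \End_G(V) = \sum_i \frac{s_i}{t_i} m_i^2 = \sum_i \frac{(s_i m_i)^2}{\dim_{\Q} A_i}. $$
In particular $e(V) \leq (\dim V)^2 / \delta$, where $\delta = \min_i \dim_{\Q} A_i$.

A \emph{lattice} is a free $\Z$-module $Y$ of finite rank with a positive definite $\Q$-valued symmetric bilinear form, denoted $x \cdot y$.
The \emph{norm} of $x$ is $x \cdot x$, the determinant $\det Y$ is that of a Gram matrix, and $Y^*$ is the dual lattice.
A sublattice $J \subset Y$ is \emph{saturated} if $J = Y \cap J_{\Q}$.
If moreover $Y$ is unimodular, the orthogonal projection of $Y$ on $J_{\Q}$ is $J^*$.
A \emph{$G$-space} is a representation with a positive definite invariant form, and a \emph{$G$-lattice} is a $G$-stable lattice spanning a $G$-space.
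The action of $G$ need not be faithful.
On a $G$-space we have the hermitian form
$$ h(x,y) = \sum_{j=1}^{\sigma} (x \cdot g_j y)\, g_j \in \Lambda_{\Q}. $$
It satisfies $h(\lambda x, y) = \lambda h(x,y)$ and $h(y,x) = \overline{h(x,y)}$, and $x \cdot y$ is the coefficient of $1$ in $h(x,y)$.
We regard $\Lambda$ as the $G$-lattice with orthonormal basis $(g_j)_j$, so that $h(\lambda, \mu) = \lambda \bar{\mu}$.

For a representation $V$ let $X(V)$ be the set of isometry classes of the lattices underlying the even unimodular $G$-lattices $L$ with $L_{\Q} \simeq V$.
Let $X^0(V) \subset X(V)$ be the subset coming from those $L$ for which $G \rightarrow \OO(L)$ is bijective.
We call $V$ \emph{admissible} if $X(V) \neq \emptyset$.

We will use three classical facts.
\begin{itemize}
\item (Minkowski) A lattice $Y$ of rank $n \geq 1$ has a non-zero vector of norm at most $n (\det Y)^{1/n}$.
\item (Minkowski, see \cite{Serre}) The order of a finite subgroup of $\mathrm{GL}_n(\Q)$ has $\ell$-adic valuation at most $\sum_{i \geq 0} \lfloor n / (\ell^i(\ell-1)) \rfloor$ for every prime $\ell$. In particular it divides $(2n)!$.
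\item (Eichler, see \cite{Kneser54}) A lattice is the orthogonal sum of a unique set of indecomposable sublattices.
\end{itemize}

\section{Counting lattices with a given group action}
\label{sectionCount}

We first collect results on short vectors and on embeddings (section \ref{sectionPrelim}).
We then bound $|X(V)|$ from above (section \ref{sectionUpper}) and from below (section \ref{sectionLower}).

\subsection{Short vectors and embeddings}
\label{sectionPrelim}

The first lemma is an instance of the polynomial method for sets with few distances.
A sharper bound is proved in this way by Regev and Stephens-Davidowitz \cite{RSD}.

\begin{lemm} \label{lemmShort}
Let $b \geq 1$ be an integer.
An integral lattice of rank at most $n$ has at most $\min \left( (n+1)^{8b}, 2^{n+8b} \right)$ vectors of norm at most $b$.
\end{lemm}
\begin{proof}
For such a vector $x$, the polynomial $y \mapsto \prod_{j=1}^{4b} \left( (y-x) \cdot (y-x) - j \right)$ is non-zero at $x$ and vanishes at all the other such vectors.
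These polynomials are therefore linearly independent.
They have degree $8b$, so there are at most $\binom{n+8b}{8b}$ of them.
\end{proof}

\begin{lemm} \label{lemmOver}
Let $L$ be an even unimodular $G$-lattice and let $Y \subset L_{\Q}$ be an even $G$-stable lattice, of any rank.
Then $Y$ is contained in an even unimodular $G$-lattice spanning $L_{\Q}$.
\end{lemm}
\begin{proof}
Replacing $Y$ by $Y \perp (L \cap Y^{\perp})$ we may assume that $Y$ has full rank.
The $G$-lattice $L' = Y + (L \cap Y^*)$ is even, and its dual is $Y^* \cap (L + Y) = (Y^* \cap L) + Y = L'$.
\end{proof}

We need the following case of the Hasse principle for the isotropy of hermitian forms, due to Hasse, Landherr and Kneser (see \cite[Chapter 10]{Scharlau}).
Let $D$ be a division algebra of finite dimension over $\Q$ with a positive involution, and let $H$ and $H'$ be positive definite hermitian spaces over $D$ with $\dim_D H \geq 4$ and $\dim_D H' = 1$.
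Then $H \perp (-H')$ is isotropic.
(The local conditions hold at the finite places because the dimension is at least $5$, and at the real places because both spaces are positive.)
As $H$ is anisotropic, it follows that $H'$ embeds isometrically in $H$.

\begin{lemm} \label{lemmEmbed}
Let $U'$ and $U$ be $G$-spaces.
Assume that every irreducible representation occurring in $U'$, with multiplicity $m$ say, occurs in $U$ with multiplicity at least $m+3$.
Then there is a $G$-equivariant isometric embedding $U' \rightarrow U$.
\end{lemm}
\begin{proof}
Isotypic components are mutually orthogonal, so we may assume that $U$ and $U'$ are multiples of an irreducible $S$.
Make $S$ into a $G$-space.
Taking adjoints defines a positive involution on $D = \End_G(S)$, and $(f,f') \mapsto f^* f'$ is a positive definite hermitian form on the right $D$-vector space $H(U) = \Hom_G(S,U)$.
The $G$-space $U$ is recovered as $H(U) \otimes_D S$, so it is enough to embed $H(U')$ in $H(U)$.
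Write $H(U')$ as an orthogonal sum of lines and embed them one after the other.
At each step the orthogonal complement of the lines already embedded has dimension at least $4$.
\end{proof}

\begin{lemm} \label{lemmZarhin}
For any representation $S$, the representation $S^{64}$ is admissible.
\end{lemm}
\begin{proof}
This is Zarhin's trick \cite{Zarhin}.
Choose an integral $G$-lattice $Y$ with $Y_{\Q} \simeq S$ and an integer $f \geq 1$ with $f Y^* \subset Y$.
By the four squares theorem there is $Q \in M_4(\Z)$ with ${}^t Q Q = (f-1) I_4$.
The $G$-lattice $Y^8 + \{ (x, Qx) \,|\, x \in (Y^*)^4 \}$ is integral and contains $Y^8$ with index $(\det Y)^4$, so it is unimodular.
Its tensor product with $E_8$ is even unimodular.
\end{proof}

\subsection{The upper bound}
\label{sectionUpper}

Fix an irreducible representation $S$, of dimension $s$, and let $A \simeq M_t(D)$ be the corresponding simple factor.
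Let $\mathcal{O} \subset A$ be the image of $\Lambda$.

\begin{lemm} \label{lemmStep}
There are a constant $c_1 \geq 1$ and a finite set $\mathcal{P}$ of $\Lambda$-modules $P$, each free over $\Z$ with $P_{\Q} \simeq S$ and equipped with a $\Z$-basis, having the following property.
Let $Y$ be a non-zero $G$-lattice such that $Y_{\Q}$ is a multiple of $S$, and let $\mu$ be the least norm of a non-zero vector of $Y$.
Then for some $P \in \mathcal{P}$ there is an injective $G$-map $P \rightarrow Y$ with saturated image, which sends the basis of $P$ to vectors of norm at most $c_1 \mu$.
\end{lemm}
\begin{proof}
Write $1 = \epsilon_1 + \dots + \epsilon_t$ as a sum of primitive idempotents of $A$, and choose an integer $c \geq 1$ such that all the $c \epsilon_a$ belong to $\mathcal{O}$.
Any fixed element of $A$ is a linear combination of elements of $G$, so its operator norm on $Y_{\Q}$ is bounded independently of $Y$.

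Let $x \in Y$ have norm $\mu$.
For some $a$ the vector $y = c \epsilon_a x \in Y$ is non-zero.
It has norm $O(\mu)$, and $\alpha \mapsto \alpha y$ is an isomorphism from the simple module $A \epsilon_a$ onto $Ay$.
The lattice $\mathcal{O} y$ has rank $s$ and is spanned by the vectors $gy$, so its determinant is $O(\mu^s)$.
The lattice $Y \cap Ay$ has no non-zero vector of norm less than $\mu$, so its determinant is at least $(\mu/s)^s$.
Hence $[Y \cap Ay : \mathcal{O}y]$ is bounded, and the preimage of $Y \cap Ay$ in $A \epsilon_a$ is one of the finitely many modules containing $\mathcal{O} \epsilon_a$ with bounded index.
Let $\mathcal{P}$ consist of these modules, for all $a$, with arbitrary bases.
The bound on the images of the basis vectors follows from the remark on operator norms.
\end{proof}

\begin{prop} \label{propIsotypic}
Fix $c \geq 1$.
The number of isomorphism classes of integral $G$-lattices $Y$ with $Y_{\Q} \simeq S^m$ and $\det Y \leq c^m$ is at most
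$$ \exp \left( \frac{s}{4t} m^2 \log m + O(m^2) \right), $$
where $m \geq 1$ and the implied constant also depends on $c$.
\end{prop}
\begin{proof}
Given $Y$, we define saturated $G$-stable sublattices $0 = Y_0 \subset Y_1 \subset \dots \subset Y_m = Y$ with $(Y_j)_{\Q} \simeq S^j$.
Assume that $Y_j$ is defined for some $j<m$, and put $\Delta_j = \det Y_j \geq 1$.
The orthogonal projection of $Y$ on $Y_j^{\perp}$ is a $G$-lattice of rank $s(m-j)$ and determinant $\det Y / \Delta_j$.
The least norm $\mu_j$ of a non-zero vector in it satisfies
\begin{equation} \label{eqMu}
\mu_j \leq sm \left( \det Y / \Delta_j \right)^{1/(s(m-j))}.
\end{equation}
Apply Lemma \ref{lemmStep} to this projection.
We get some $P_j \in \mathcal{P}$, with a form $\beta_j$ obtained by pull-back, and we let $Y_{j+1}$ be the preimage in $Y$ of the image of $P_j$.

Let us bound the $\Delta_j$.
By Hadamard's inequality $\Delta_{j+1} = \Delta_j \det \beta_j \leq \Delta_j (c_1 \mu_j)^s$.
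Put $\Theta = s \log (c_1 s m)$ and $\ell_j = \log \Delta_j - \frac{j}{m} \log \det Y$.
Then \eqref{eqMu} gives
$$ \ell_{j+1} \leq \frac{m-j-1}{m-j}\, \ell_j + \Theta. $$
Since $\ell_0 = 0$, induction yields $\ell_j \leq \Theta\, (m-j) \sum_{i=m-j}^{m-1} 1/i$ for $0 \leq j < m$.
Therefore $\Delta_j \leq B_j$, where
$$ \log B_j = j \log c + \Theta\, (m-j) \sum_{i=m-j}^{m-1} \frac{1}{i} $$
does not depend on $Y$.
As
$$ \sum_{k=1}^{m-1} k \sum_{i=k}^{m-1} \frac{1}{i} = \sum_{i=1}^{m-1} \frac{i+1}{2} = \frac{(m-1)(m+2)}{4}, $$
we have
\begin{equation} \label{eqSumB}
\sum_{j=0}^{m-1} \log B_j = \frac{s}{4} m^2 \log m + O(m^2).
\end{equation}

Now fix the $G$-lattice $Y_j$ and let us count the possibilities for $Y_{j+1}$.
Put $F = Y_j^*/Y_j$, an abelian group of order $\Delta_j$ generated by at most $sm$ elements.
Since $Y_{j+1}$ is integral, there is a $G$-map $f : P_j \rightarrow F$ such that
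$$ Y_{j+1} \simeq \left\{ (y,x) \in Y_j^* \perp (P_j, \beta_j) \ \middle|\ y \bmod Y_j = f(x) \right\}. $$
There are $O(1)$ choices for $P_j$.
For each $P \in \mathcal{P}$ fix an injective $G$-map $\mathcal{O} \rightarrow P^t$.
Its cokernel $R$ is finite, and
$$ |\Hom_G(P,F)|^t = |\Hom_G(P^t, F)| \leq |\Hom_{\Z}(R,F)| \cdot |\Hom_G(\mathcal{O},F)| \leq |R|^{sm} \Delta_j. $$
So there are at most $e^{O(m)} B_j^{1/t}$ choices for $f$.
Once $f$ is chosen, the integrality of $Y_{j+1}$ determines the entries of the Gram matrix of $\beta_j$ modulo $\Z$.
These entries have absolute value at most $c_1 \mu_j$, which is $e^{O(m)}$ by \eqref{eqMu}, so there are $e^{O(m)}$ choices for $\beta_j$.
Altogether the number of possibilities for $Y = Y_m$ is at most $e^{O(m^2)} \prod_j B_j^{1/t}$, and we conclude by \eqref{eqSumB}.
\end{proof}

\begin{coro} \label{coroUpper}
For any representation $V$ of dimension $n \geq 1$,
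$$ |X(V)| \leq \exp \left( \tfrac{1}{4} e(V) \log n + O(n^2) \right). $$
\end{coro}
\begin{proof}
Let $L$ be an even unimodular $G$-lattice with $L_{\Q} \simeq V = \bigoplus_i S_i^{m_i}$, and let $Y_i$ be the intersection of $L$ with the $i$-th isotypic component.
The primitive central idempotents of $\Q[G]$ lie in $|G|^{-1} \Z[G]$, and the projection of $L$ on $(Y_i)_{\Q}$ is $Y_i^*$.
Thus $|G|\, Y_i^* \subset Y_i$, and $\det Y_i \leq |G|^{s_i m_i}$.
Proposition \ref{propIsotypic} bounds the number of possibilities for each non-zero $Y_i$.
Finally $L$ lies between $Y = \bigoplus_i Y_i$ and $|G|^{-1} Y$, and $(\Z/|G|\Z)^n$ has at most $|G|^{n^2}$ subgroups.
\end{proof}

\subsection{The lower bound}
\label{sectionLower}

\begin{prop} \label{propLower}
For any admissible representation $V$ of dimension $n \geq 1$,
$$ |X(V)| \geq \exp \left( \tfrac{1}{4} e(V) \log n - O(n^2) \right). $$
\end{prop}
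\begin{proof}
We begin by producing many even $G$-lattices having a basis of vectors of norm $O(n)$.
Let $S$, $s$ and $t$ be as in section \ref{sectionUpper}.
Fix an even $G$-lattice $P$ with $P_{\Q} \simeq S$, and a $\Z$-basis $(\omega_j)_{1 \leq j \leq s/t}$ of $\End_G(P)$.
Let $k \geq 1$, and let $\kappa \geq 1$ be an integer to be chosen independently of $k$.
For a family of integers $\tau = (\tau_{abj})$, where $1 \leq a < b \leq k$ and $|\tau_{abj}| \leq \sqrt{k}$, consider on $P^k$ the norm function
$$ q_{\tau}(x) = \kappa k \sum_a x_a \cdot x_a + R_{\tau}(x), \qquad R_{\tau}(x) = 2 \sum_{a<b} \sum_j \tau_{abj}\, (x_a \cdot \omega_j x_b). $$
It comes from a $G$-invariant even integral bilinear form, and distinct families give distinct forms.

We claim that if $\kappa$ is large enough, at least half of these forms are positive definite.
This is the usual estimate for the norm of a random matrix (see \cite[\S 4.4]{Vershynin}).
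Choose $\tau$ uniformly at random.
If $x \in P^k \otimes \R$ is a unit vector, then $\sum_{a,b,j} (x_a \cdot \omega_j x_b)^2 \leq c$ for a constant $c$.
By Hoeffding's inequality, the probability that $|R_{\tau}(x)| \geq \kappa k/2$ is at most $2 \exp(-\kappa^2 k/(32c))$.
The unit sphere has a $\frac14$-net with at most $9^{sk}$ elements, and the maximum of $|R_{\tau}|$ on the sphere is at most twice its maximum on this net.
The claim follows.
We have obtained at least $\frac{1}{2} k^{sk(k-1)/(4t)}$ positive definite forms.

Write $V = \bigoplus_i S_i^{m_i}$.
For each $i$ with $m_i \geq 4$ apply this construction to $S_i$ with $k = m_i-3$, and take orthogonal sums.
Since $x^2 \log (1/x)$ is bounded on $(0,1]$, we get at least
$$ \exp \left( \sum_i \frac{s_i}{4t_i} m_i^2 \log n - O(n^2) \right) = \exp \left( \tfrac{1}{4} e(V) \log n - O(n^2) \right) $$
distinct Gram matrices, each describing an even $G$-lattice $Y$ in a basis of at most $n$ vectors of norm $O(n)$.

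Fix an even unimodular $G$-lattice $L_0$ with $(L_0)_{\Q} \simeq V$.
By Lemma \ref{lemmEmbed} each $Y$ embeds equivariantly in $(L_0)_{\Q}$, and so by Lemma \ref{lemmOver} it embeds in a lattice whose class belongs to $X(V)$.
On the other hand, by Lemma \ref{lemmShort} a lattice in $X(V)$ has $e^{O(n)}$ vectors of norm $O(n)$, so it accounts for at most $e^{O(n^2)}$ of our Gram matrices.
\end{proof}

\section{Removing the unwanted isometries}

\subsection{A lattice with isometry group $G$}
\label{sectionK}

Let $l \geq 2$ be an integer such that
$$ k = 3l + 2\sigma(l-1) $$
is divisible by $8$.
As $2\sigma+3$ is odd, this singles out one residue class of $l$ modulo $8$.
Denote the standard $\Lambda$-basis of $\Lambda^k$ by
$$ e_{i,1},\ e_{i,2},\ e_{i,3} \quad (1 \leq i \leq l), \qquad x_{i,j},\ y_{i,j} \quad (1 \leq i \leq l-1,\ 1 \leq j \leq \sigma). $$
Multiplying these elements by $g_1, \dots, g_{\sigma}$ we get an orthonormal $\Z$-basis, which identifies $\Lambda^k$ with $\Z^N$ for $N = \sigma k$.
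The words ``coordinate'' and ``support'' will refer to this $\Z$-basis.
Let $D_N \subset \Z^N$ be the sublattice of vectors with even coordinate sum, and let
$$ E = D_N + \Z \left( \tfrac12, \dots, \tfrac12 \right). $$
Each element of $G$ acts by a signed permutation with an even number of minus signs, so $E$ is an even unimodular $G$-lattice.

For $1 \leq i \leq l$ put
$$ c_i = e_{i,1} + 2 e_{i,2} + 3 e_{i,3} + \sum_{j=1}^{\sigma} 10^j \left( x_{i,j} + 2 y_{i,j} \right) + \sum_{j=1}^{\sigma} 3 \cdot 10^j\, g_j^{-1} \left( y_{i-1,j} - 2 x_{i-1,j} \right) \in D_N, $$
where the first sum is omitted if $i=l$ and the second one if $i=1$.
The $k$ vectors
\begin{equation} \label{eqBasis}
e_{i,a}, \qquad x_{i,j} + 2y_{i,j}, \qquad g_j^{-1}(y_{i,j} - 2x_{i,j})
\end{equation}
are pairwise orthogonal for $h$, and $h(f,f) \in \{1,5\}$ for each of them.
The $c_i$ are integral linear combinations of disjoint sets of these vectors.
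Hence
$$ \mathcal{C} = \{ g c_i \,|\, g \in G,\ 1 \leq i \leq l \} $$
consists of $\sigma l$ mutually orthogonal pairs $\pm c$.
Their norms take at most three values, all bounded by $B = 14 + 50 \sum_{j=1}^{\sigma} 100^j$.

\begin{lemm} \label{lemmGraph}
A signed permutation $\gamma$ of $\Z^N$ which preserves $\mathcal{C}$ belongs to $G$.
\end{lemm}
\begin{proof}
The following properties are clear from the definition.
The non-zero coordinates of an element of $\mathcal{C}$ have pairwise distinct absolute values.
The elements of $G c_1$ are the only ones having no coordinate $\pm 30$.
Every basis vector lies in the support of one or two of the pairs $\pm c$.
Finally, for $i<l$ and $g,g' \in G$ the supports of $g c_i$ and $g' c_{i+1}$ meet, because $g' \in g g_j \langle z \rangle$ for some $j$.

After composing $\gamma$ with an element of $G$ we may thus assume that $\gamma c_1 = c_1$.
If $\gamma$ fixes $c \in \mathcal{C}$, it fixes every basis vector $f$ in the support of $c$.
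Let $c' \in \mathcal{C} \smallsetminus \{\pm c\}$ also have $f$ in its support.
Then $\gamma c' \neq \pm c$ has the same $f$-coordinate as $c'$, so $\gamma c' = c'$.
By the last property above $\gamma$ fixes all of $\mathcal{C}$, hence every basis vector.
\end{proof}

From now on fix a prime $p > B^4$, and put $T = 2p^2$.
These numbers do not depend on $l$.
Define the $G$-lattice
$$ K = \Z \mathcal{C} + p D_N. $$
It is generated by vectors of norm at most $T$.

\begin{prop} \label{propK}
The lattice $K$ is indecomposable and $\OO(K) = G$.
\end{prop}
\begin{proof}
The norms of the elements of $\mathcal{C}$ are prime to $p$, so
$$ \{ x \in K \,|\, x \cdot K \subset p\Z \} = p D_N. $$
Thus a decomposition of $K$ would give one of $D_N$, which is indecomposable.
It also follows that $\OO(K)$ is contained in $\OO(D_N)$, which is the group of signed permutations since $N \geq 8$.

Let $\pi$ be the orthogonal projection on $\mathcal{C}^{\perp}$, and let $B' \leq B^3$ be the product of the distinct norms of elements of $\mathcal{C}$.
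Then $B' \pi(\Z^N) \subset \Z^N$, and so $B' \pi(K) \subset p \Z^N$.
If $x \in K$ has norm at most $B$, then $B' \pi(x)$ has norm at most $B^7 < p^2$, so it is zero.
Each pair $\pm c$ has a coordinate $\pm 1$ at which all the other pairs vanish, hence $x \in \Q \mathcal{C} \cap \Z^N = \Z \mathcal{C}$.
Therefore $\Z \mathcal{C}$ is the sublattice generated by the vectors of $K$ of norm at most $B$.
It is preserved by $\OO(K)$, and so is the set $\mathcal{C}$ of generators of its indecomposable summands.
We conclude by Lemma \ref{lemmGraph}, noting that $G$ acts faithfully on $\Lambda$.
\end{proof}

\subsection{Isotropic vectors detecting the short vectors of $E$}
\label{sectionIsotropic}

Let $U_0 \subset E_p$ be the $\Zp$-span of the vectors \eqref{eqBasis}.
As $p>5$ we have $E_p = \bigoplus_j g_j U_0$, and on $U_0$ the form $h$ is scalar: $h(x,y) = x \cdot y$.
Let $U$ be the orthogonal complement of $c_1, \dots, c_l$ in $U_0$.
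It is a unimodular $\Zp$-lattice of rank $k' = k-l \geq 2l$, and
\begin{equation} \label{eqKU}
h(K, U) \subset p \Lambda_p.
\end{equation}

\begin{lemm} \label{lemmIsotropic}
Let $r$ be a sufficiently large integer, and choose $l$ as above with $2r+1 \leq l \leq 2r+8$.
There are $a_1, \dots, a_{2r}, a'_1, \dots, a'_{2r} \in U$ with
$$ a_i \cdot a_j = a'_i \cdot a'_j = 0, \qquad a_i \cdot a'_j = \begin{cases} 1 & \text{if } i=j, \\ 0 & \text{otherwise,} \end{cases} $$
and having the following property.
If $x \in E$ has norm at most $p^2 T$ and $h(x, a_i) \equiv 0 \pmod{p}$ for all $i \leq r$, then $x \in K$.
\end{lemm}
\begin{proof}
For $r$ large we have $N/4 > p^2 T$, so the vectors of $E$ of norm at most $p^2T$ lie in $D_N$.
Let $x \notin K$ be one of them, and write $x = \sum_j g_j x_j$ with $x_j \in U_0$.
Since $D_N \cap p\Z^N = pD_N$, the reduction of $x$ modulo $p$ is not in the span of $\mathcal{C}$.
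So for some $j$ the projection $\xi(x)$ of $x_j$ on $U/pU$ is non-zero.
For $a \in U$, the congruence $h(x,a) \equiv 0$ implies $\xi(x) \cdot a \equiv 0 \pmod{p}$.

As $k' \geq 4r+2$, there are families $(a_i, a'_i)_i$ in $U/pU$ with the required scalar products.
Apply to one of them a uniformly random element of the orthogonal group of $U/pU$.
By Witt's theorem the orbit of a vector $\xi \neq 0$ consists of all non-zero vectors having the same norm.
There are at least $p^{k'-2}$ of them, because $U/pU$ splits off a hyperbolic plane.
So the probability that $\xi$ is orthogonal to $a_1, \dots, a_r$ is at most $p^{k'-r}/p^{k'-2} = p^{2-r}$.
By Lemma \ref{lemmShort} there are at most $(N+1)^{8p^2T}$ vectors $\xi(x)$, and $N = O(r)$.
Thus for $r$ large there is a family such that no $\xi(x)$ is orthogonal to $a_1, \dots, a_r$.
We lift it to $U$ by Hensel's lemma.
\end{proof}

\subsection{Isometries fixing a few vectors modulo $p$}

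\begin{lemm} \label{lemmSupport}
Let $M$ be a unimodular lattice, let $\gamma \in \OO(M)$ be non-trivial and let $\rho$ be the rank of $\gamma - 1$.
The image of $(\gamma-1)M$ in $M/pM$ has at least $p^{\rho/2}$ elements, and $(\gamma-1)M$ contains a vector of norm at most $8 \rho$ which is not in $pM$.
\end{lemm}
\begin{proof}
Let $J = M \cap (\gamma-1)M_{\Q}$, a saturated sublattice of rank $\rho$.
Since $\gamma - 1$ vanishes on $J^{\perp}$, we have $(\gamma-1) M = (\gamma-1) J^* \subset J \subset J^*$.
The index of $(\gamma-1)J^*$ in $J^*$ is $|\det(\gamma-1 \,|\, J_{\Q})| \leq 2^{\rho}$.
So both $\det J$ and $[J : (\gamma-1)M]$ are at most $2^{\rho}$.

The image of $(\gamma-1)M$ in $J/pJ \subset M/pM$ therefore has at least $(p/2)^{\rho} \geq p^{\rho/2}$ elements.
A shortest non-zero vector $x$ of $J$ has norm at most $2\rho$.
The vector $y = (\gamma-1)x \in J$ is non-zero and $y \cdot y \leq 4\, x \cdot x \leq 8\rho$.
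It is not in $pM$, for otherwise $y/p \in J$ would be shorter than $x$.
\end{proof}

\begin{lemm} \label{lemmBase}
There is a constant $C_0$ such that the following holds for all $n \geq 2$ and $r \geq C_0 \sqrt{n} \log n$.
In any unimodular lattice $M$ of rank at most $n$ there is a family of $r$ vectors $v$ such that
\begin{enumerate}
\item if $y \in M$ has norm at most $T$ and $y \cdot v \equiv 0 \pmod{p}$ for all $v$ in the family, then $y \in pM$;
\item if $\gamma \in \OO(M)$ and $(\gamma y - y) \cdot v \equiv 0 \pmod{p}$ for all $y \in M$ and all $v$ in the family, then $\gamma = 1$.
\end{enumerate}
\end{lemm}
\begin{proof}
Choose the $r$ vectors independently and uniformly modulo $p$, and put $b = T + 8 \lceil \sqrt{n} \rceil$.
By Lemma \ref{lemmShort}, the probability that some $y \in M \smallsetminus pM$ of norm at most $b$ is orthogonal modulo $p$ to all of them is at most $(n+1)^{8b} p^{-r}$.
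By Lemma \ref{lemmSupport}, the probability that the hypothesis of 2 holds for some $\gamma$ with $\mathrm{rank}(\gamma-1) > \sqrt{n}$ is at most $(2n)!\, p^{-r\sqrt{n}/2}$.
If $C_0$ is large enough both probabilities are less than $1/2$, so we can avoid both events.
Then 1 holds.
A non-trivial $\gamma$ satisfying the hypothesis of 2 would have $\mathrm{rank}(\gamma-1) \leq \sqrt{n}$, and the last assertion of Lemma \ref{lemmSupport} would then produce a vector $y$ as in the first event.
\end{proof}

\subsection{The neighbour}
\label{sectionNeighbour}

\begin{theo} \label{theoRigid}
For every $n \geq 2$ there is a positive multiple $k$ of $8$, with $k = O(\sqrt{n} \log n)$, having the following property.
With every even unimodular $G$-lattice $M$ of rank at most $n$ one can associate an even unimodular $G$-lattice $L(M)$ spanning $\Lambda_{\Q}^k \perp M_{\Q}$, in such a way that
\begin{enumerate}
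\item $G \rightarrow \OO(L(M))$ is an isomorphism;
\item if the lattices $L(M)$ and $L(M')$ are isometric, then so are $M$ and $M'$.
\end{enumerate}
\end{theo}
\begin{proof}
Put $r = \lceil C_0 \sqrt{n} \log n \rceil$, where $C_0$ is increased if necessary so that Lemma \ref{lemmIsotropic} applies.
That lemma provides $l$, and thus $k = O(r)$, the lattices $K \subset E$ and the vectors $a_i$, $a'_i$.
None of these depends on $M$.

\emph{Construction.}
Put $v_1 = \dots = v_r = 0$, and let $v_{r+1}, \dots, v_{2r} \in M$ be given by Lemma \ref{lemmBase}.
Let $M_0 = E \perp M$, and define
$$ w_i = a_i - \frac{1}{2} \sum_{j=1}^{2r} h(v_i,v_j)\, a'_j + v_i \in (M_0)_p \qquad (1 \leq i \leq 2r). $$
Note that $w_i = a_i$ for $i \leq r$, and that only indices $j>r$ contribute to the sum.
We have
$$ h(w_i,w_j) = -\tfrac12 \overline{h(v_j,v_i)} - \tfrac12 h(v_i,v_j) + h(v_i,v_j) = 0, $$
while $h(w_i, a'_j) = a_i \cdot a'_j$.
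So $W = \bigoplus_i \Lambda_p w_i$ and $W' = \bigoplus_i \Lambda_p a'_i$ are totally isotropic and in perfect duality, and there is a $G$-stable decomposition $(M_0)_p = (W \oplus W') \perp R$.
Let $L = L(M)$ be the lattice in $(M_0)_{\Q}$ which agrees with $M_0$ at all primes other than $p$ and satisfies
$$ L_p = (p^{-1} W \oplus p W') \perp R. $$
It is an even unimodular $G$-lattice, and
\begin{equation} \label{eqInter}
L \cap M_0 = \left\{ x \in M_0 \ \middle|\ h(x,w_i) \equiv 0 \bmod p \text{ for all } i \right\}.
\end{equation}
By \eqref{eqKU} it contains $K \perp pM$.
For $x \in L$ we have $px \in M_0$ and
\begin{equation} \label{eqLambda}
px \equiv \sum_i \lambda_i w_i \pmod{p(M_0)_p}, \qquad \text{where } \lambda_i = h(px, a'_i) \in \Lambda_p.
\end{equation}
Write $x = x_E + x_M$ with $x_E \in E_{\Q}$ and $x_M \in M_{\Q}$.
Since $\lambda_i = h(p x_E, a'_i)$, we see that
\begin{equation} \label{eqInterBis}
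L \cap M_0 = \{ x \in L \,|\, x_E \in E \}.
\end{equation}
The projection $L \cap M_0 \rightarrow M$ is onto.
Indeed for $y \in M$, any $y' \in E$ congruent to $-\sum_i h(y,v_i) a'_i$ modulo $p$ satisfies $y' + y \in L$ by \eqref{eqInter}.

\emph{Short vectors.}
Let $x \in L$ have norm at most $T$.
Then $p x_E \in E$ has norm at most $p^2T$.
By \eqref{eqLambda} it is congruent modulo $p$ to a $\Lambda_p$-linear combination of the $a_i$ and of the $a'_j$ with $j>r$.
So $h(px_E, a_i) \equiv 0$ for $i \leq r$, and Lemma \ref{lemmIsotropic} gives $p x_E \in K$.
By \eqref{eqKU} all the $\lambda_i$ are divisible by $p$, that is $x \in M_0$.

We now use \eqref{eqInter}.
The congruences for $i \leq r$ read $h(x_E, a_i) \equiv 0$, so $x_E \in K$ by Lemma \ref{lemmIsotropic} again.
By \eqref{eqKU} the congruences for $i>r$ then read $h(x_M, v_i) \equiv 0$, so $x_M \in pM$ by Lemma \ref{lemmBase}.
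Consequently the vectors of $L$ of norm at most $T = 2p^2$ generate
$$ K \perp p M_1, $$
where $M_1$ is the sublattice of $M$ generated by its vectors of norm $2$.
By Proposition \ref{propK}, $K$ is one of the indecomposable summands of this lattice.
It is the only one on which the bilinear form is non-zero modulo $p$.

\emph{Isometries.}
Let $\gamma : L(M) \rightarrow L(M')$ be an isometry.
By the above $\gamma(K) = K$.
By Proposition \ref{propK}, after composing $\gamma$ with an element of $G$ we may assume that $\gamma$ is the identity on $K_{\Q} = E_{\Q}$.
It then maps $M_{\Q}$ to $M'_{\Q}$, and by \eqref{eqInterBis} it maps $L(M) \cap (E \perp M)$ onto $L(M') \cap (E \perp M')$.
Projecting, we get $\gamma(M) = M'$, which proves 2.

Assume now that $M' = M$.
Let $y \in M$, and choose $y' \in E$ with $y'+y \in L$.
Then $\gamma(y'+y) - (y'+y) = \gamma y - y$ lies in $L \cap M_0$, so $(\gamma y - y) \cdot v_i \equiv 0 \pmod{p}$ for all $i$ by \eqref{eqInter}.
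By Lemma \ref{lemmBase}, $\gamma$ is the identity on $M$.
This proves that $G \rightarrow \OO(L)$ is onto, and it is injective because $G$ acts faithfully on $K$.
\end{proof}

\begin{rema}
The proof shows that the shortest vectors of $L(M)$ lie in $\mathcal{C}$.
In particular $L(M)$ has no roots, even if $M$ is generated by roots.
\end{rema}

\section{Lattices with prescribed isometry group}

\subsection{Prescribing the representation}

\begin{theo} \label{theoReps}
There is a constant $C$, depending only on $G$, with the following property.
Let $V$ be an admissible representation of dimension $n \geq 8$ in which each of $S_1, \dots, S_u$ has multiplicity at least $C \sqrt{n} \log n$.
Then $X^0(V)$ is not empty, and
$$ \log |X^0(V)| = \tfrac{1}{4} e(V) \log n + O(n^2). $$
\end{theo}
\begin{proof}
The upper bound is Corollary \ref{coroUpper}.

Let $k$ be given by Theorem \ref{theoRigid}, and let $E \subset \Lambda_{\Q}^k$ be the even unimodular $G$-lattice of section \ref{sectionK}.
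The multiplicity of $S_i$ in $E_{\Q}$ is $t_i k$.
We choose $C$ such that its multiplicity in $V$ is at least $t_i k + 3$.
By Lemmas \ref{lemmEmbed} and \ref{lemmOver}, $E$ embeds equivariantly in an even unimodular $G$-lattice whose representation is $V$.
Being unimodular, $E$ is an orthogonal summand of it.
Hence $V \simeq \Lambda_{\Q}^k \oplus V'$ with $V'$ non-zero and admissible.

Theorem \ref{theoRigid} gives $|X^0(V)| \geq |X(V')| \geq 1$.
Let $n' = \dim V'$.
We have $e(V') = e(V) - O(kn)$ and $kn \log n = O(n^2)$, and moreover $e(V') \log (n/n') = O(n^2)$.
So the lower bound follows from Proposition \ref{propLower} applied to $V'$.
\end{proof}

\subsection{Prescribing the group}

Recall that $d$ is the greatest common divisor of the dimensions of the admissible representations.
It is divisible by $8$.
If $P$ is a subgroup of $G$ of odd order, inducing the non-trivial character of $(P \times \langle z \rangle)/P$ gives a unimodular $G$-lattice of rank $\sigma/|P|$, whose tensor product with $E_8$ is even.
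Taking for $P$ the trivial group and the Sylow subgroups of odd order, we see that $d$ is a power of two dividing $4|G|$.

\begin{theo} \label{theoGroups}
Let $G$ be a finite group and $z \in G$ a central element of order two.
If $d$ does not divide $n$ then $X_n(G,z)$ is empty.
If $n$ is a sufficiently large multiple of $d$ then $X_n(G,z)$ is not empty, and
$$ \log |X_n(G,z)| = \frac{n^2 \log n}{4 \delta} + O(n^2). $$
\end{theo}
\begin{proof}
The set $X_n(G,z)$ is the union of the $X^0(V)$ for $\dim V = n$.
This gives the first assertion.
There are at most $(n+1)^u$ such representations and they satisfy $e(V) \leq n^2/\delta$, so Corollary \ref{coroUpper} gives the upper bound.

Number the irreducible representations so that $\dim_{\Q} A_1 = \delta$.
The dimensions of admissible representations are closed under addition, so there is $b_0$ such that every multiple $b \geq b_0$ of $d$ is such a dimension.
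Let $n$ be a large multiple of $d$ and let $k$ be given by Theorem \ref{theoRigid}.
The representations $\Lambda_{\Q}^k$ and $S_1^{64}$ are admissible (section \ref{sectionK} and Lemma \ref{lemmZarhin}), so $d$ divides $\sigma k$ and $64 s_1$.
We can therefore write
$$ n - \sigma k = 64 s_1 a + b, \qquad a \geq 1, \quad b_0 \leq b < b_0 + 64 s_1, \quad d \,|\, b. $$
Let $V'$ be the sum of $S_1^{64a}$ and of an admissible representation of dimension $b$.
It is admissible, and
$$ e(V') \geq (n - \sigma k - b)^2/\delta = n^2/\delta - O(kn). $$
By Theorem \ref{theoRigid} we have $|X_n(G,z)| \geq |X(V')| \geq 1$, and Proposition \ref{propLower} gives the lower bound.
\end{proof}

\subsection{Examples}

When $G = \langle z \rangle \times H$ we have $d=8$ and $\delta=1$, and we can be more precise.

\begin{coro} \label{coroSplit}
Let $H$ be any finite group and $G = \langle z \rangle \times H$.
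For large multiples $n$ of $8$,
$$ \log |X_n(G,z)| = \frac{n^2}{4} \log \frac{n}{2 \pi e^{3/2}} + O \left( n^{3/2} (\log n)^2 \right). $$
\end{coro}
\begin{proof}
Every even unimodular lattice is a $G$-lattice on which $H$ acts trivially.
So Theorem \ref{theoRigid} gives $|X_{n - \sigma k}| \leq |X_n(G,z)| \leq |X_n|$ with $k = O(\sqrt{n} \log n)$.
The Minkowski-Siegel formula \cite[Chapter 16]{CS} reads
$$ \sum_{L \in X_n} \frac{1}{|\OO(L)|} = \frac{|\mathrm{B}_{n/2}|}{n} \prod_{j=1}^{n/2-1} \frac{|\mathrm{B}_{2j}|}{4j}, $$
where the $\mathrm{B}_i$ are the Bernoulli numbers.
With Stirling's formula and the bounds $2 \leq |\OO(L)| \leq (2n)!$ it gives
$$ \log |X_n| = \frac{n^2}{4} \log \frac{n}{2 \pi e^{3/2}} + O(n \log n). $$
Replacing $n$ by $n - \sigma k$ changes this expression by $O(kn \log n)$.
\end{proof}

In all other cases $\Q$ is not a factor of $\Lambda_{\Q}$, so $\delta \geq 2$ and the lattices are much rarer.
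The table gives some examples.
Each of these groups has a unique central involution and acts on $E_8$ with this involution acting as $-1$, so that $d=8$.

\begin{center}
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$G$ & $\dim_{\Q} A_i$ & $\lim\ \log |X_n(G,z)| / (n^2 \log n)$ \\
\hline
$\Z/4\Z$ & $2$ & $1/8$ \\
$\Z/8\Z$ & $4$ & $1/16$ \\
dihedral or quaternion of order $8$ & $4$ & $1/16$ \\
$\mathrm{SL}_2(\F_3)$ & $4,\ 8$ & $1/16$ \\
$\mathrm{SL}_2(\F_5)$ & $8,\ 16,\ 36$ & $1/32$ \\
\hline
\end{tabular}
\end{center}

\section{Application to mapping class groups of $4$-manifolds}
\label{sectionFour}

For a closed, oriented, simply connected topological $4$-manifold $\mathcal{M}$, let $\mathrm{Mod}(\mathcal{M})$ be the group of isotopy classes of orientation-preserving homeomorphisms.
Freedman \cite{Freedman} proved that every unimodular symmetric bilinear form over $\Z$ is the intersection form of such a manifold.
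By the theorems of Freedman and Quinn \cite{Quinn} (see \cite{GGHKP} for a correction to Quinn's proof), the action on $H_2(\mathcal{M}, \Z)$ identifies $\mathrm{Mod}(\mathcal{M})$ with the isometry group of the intersection form.

\begin{corostar}
A non-trivial finite group $G$ is isomorphic to $\mathrm{Mod}(\mathcal{M})$ for some closed simply connected topological $4$-manifold $\mathcal{M}$ if and only if its centre has even order.
In that case there are infinitely many pairwise non-homeomorphic such $\mathcal{M}$.
\end{corostar}
\begin{proof}
If $\mathrm{Mod}(\mathcal{M})$ is non-trivial then $H_2(\mathcal{M},\Z) \neq 0$, and $-1$ is a central element of order two.
Conversely, apply Freedman's theorem to the lattices given by Theorem \ref{theoGroups}, whose ranks are unbounded.
\end{proof}

\end{document}
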